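\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\sn}{{\mathbb S^{n-1}}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cm}{\mathcal M}
\newcommand{\cc}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\CMO}{\mathrm{CMO}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Optimal Hypotheses for the BMO and CMO Characterizations of Commutators on Ball Banach Function Spaces}
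\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_\Omega$ be the homogeneous singular integral operator with a nonzero kernel $\Omega\in L^1(\sn)$. We prove that, if $\Omega$ is not supported in a hemisphere, then on \emph{every} ball Banach function space $X$ the boundedness of $[b,T_\Omega]$ forces $b\in\BMO$ and its compactness forces $b\in\CMO$. For such kernels, the reverse implications can hold only if the Hardy--Littlewood maximal operator is bounded on $X$ and on its associate space. Both characterizations hold on all spaces with the latter property if and only if $|\int_\Delta\Omega\,d\sigma|\le C_\delta\,\sigma(\Delta)^{1-\delta}$ for every spherical cap $\Delta$ and every $\delta\in(0,1)$. The hemisphere condition is also optimal. The main new tool is a lower bound for products of pieces of the commutator along closed polygons, whose existence follows from an argument of Borsuk--Ulam type.
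\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $n\ge2$ and $\Omega\in L^1(\sn)$ is nonzero and has mean value zero with respect to the surface measure $\sigma$. Put
$$K(x):=\frac{\Omega(x/|x|)}{|x|^n},\qquad T_\Omega f:=\mathrm{p.v.}\,K*f,\qquad [b,T_\Omega]f:=bT_\Omega f-T_\Omega(bf).$$
For a ball Banach function space $X$ (Definition \ref{d-X}), we study the following statement.
\begin{itemize}
\item[(U)] For every $b\in L^1_{\rm loc}(\rn)$, the commutator $[b,T_\Omega]$ is bounded on $X$ if and only if $b\in\BMO$, and is compact on $X$ if and only if $b\in\CMO$.
\end{itemize}
Here $\CMO$ is the closure of $C_c^\infty(\rn)$ in $\BMO=\BMO(\rn)$.

For Lipschitz $\Omega$ and $X=L^p$ with $1<p<\infty$, (U) is due to Coifman, Rochberg and Weiss \cite{CRW} and Uchiyama \cite{U}. Tao, Yang, Yuan and Zhang \cite[Theorem 1.2]{TYYZ} proved (U) for Lipschitz $\Omega$ under two assumptions on $X$. The first is that the Hardy--Littlewood maximal operator $\cm$ is bounded on $X$ and on its associate space $X'$. The second is that, for some $s>1$, the space $X^{1/s}$ is a ball Banach function space and $\cm$ is bounded on $(X^{1/s})'$. Their proof also covers Dini continuous kernels.

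The sufficiency of $\CMO$ has since been treated by extrapolation of compactness. Lorist and Nieraeth \cite{LN} did this for spaces with nontrivial convexity and concavity, and Cao \cite{Cao} removed these two restrictions. For bounded $\Omega$, the sufficiency is therefore already known under the first assumption alone. Lerner \cite{L} showed that, on $s$-concave spaces, the boundedness of $\cm$ on $X'$ follows from that on $X$.

As for the necessity, Hyt\"onen \cite{H} obtained $b\in\BMO$ on Lebesgue spaces for arbitrary integrable kernels, and Laukkarinen and Sinko \cite{LS} characterized compactness for rough kernels on Lebesgue spaces with Muckenhoupt weights. The necessity results on general spaces in \cite{CC,GLW,TYYZ} assume the boundedness of $\cm$ or a condition of Muckenhoupt type on $X$.

These results leave open which hypotheses on $X$ and $\Omega$ are really needed. We answer this question in terms of two conditions on the kernel:
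\begin{gather}
\int_{\{\theta\in\sn:\ \theta\cdot e<0\}}|\Omega|\,d\sigma>0\quad\text{for every }e\in\sn,\tag{H}\label{H}\\
\Big|\int_\Delta\Omega\,d\sigma\Big|\le C_\delta\,\sigma(\Delta)^{1-\delta}\quad\text{for every }\delta\in(0,1)\text{ and every spherical cap }\Delta.\tag{C}\label{C}
\end{gather}
Condition \eqref{H} says that $\Omega$ is not supported in a closed hemisphere. It holds for all odd, even or real-analytic kernels. Condition \eqref{C} holds if $\Omega\in\bigcap_{q<\infty}L^q(\sn)$, but it also admits kernels outside $L\log L$ (Remark \ref{r-rough}). A logarithmic condition of the same form was used by Honz\'ik \cite{Ho} for unweighted estimates in the plane.

\begin{theorem}\label{main}
Let $X$ be an arbitrary ball Banach function space.
\begin{itemize}
\item[\rm(i)] Assume \eqref{H} and let $b\in L^1_{\rm loc}(\rn)$. If $[b,T_\Omega]$ is bounded on $X$, then
$$\|b\|_{\BMO}\le C\|[b,T_\Omega]\|_{X\to X},$$
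where $C$ depends only on $n$ and $\Omega$. If $[b,T_\Omega]$ is compact on $X$, then $b\in\CMO$.
\item[\rm(ii)] Assume \eqref{C}. If $\cm$ is bounded on $X$ and $X'$, then {\rm(U)} holds.
\item[\rm(iii)] Assume \eqref{H} and \eqref{C}. Then the following are equivalent:
\begin{itemize}
\item[\rm(a)] {\rm(U)} holds;
\item[\rm(b)] $[b,T_\Omega]$ is bounded on $X$ for every $b\in\CMO$;
\item[\rm(c)] $T_\Omega$ is bounded on $X$;
\item[\rm(d)] $\cm$ is bounded on $X$ and $X'$.
\end{itemize}
\end{itemize}
\end{theorem}

Each of the three parts holds for all $X$ \emph{exactly} for the stated class of kernels.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[\rm(i)] If \eqref{C} fails, then there are $b\in C_c^\infty(\rn)$, $p\in(1,\infty)$ and a power weight $w\in A_p$ such that $[b,T_\Omega]$ is not bounded on $L^p(w)$.
\item[\rm(ii)] If \eqref{H} fails, then each of the two implications in Theorem \ref{main}{\rm(i)} is false for some $X$.
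\item[\rm(iii)] If \eqref{C} holds and \eqref{H} fails, then {\rm(U)} holds on some $X$ on which $\cm$ is unbounded.
\end{itemize}
\end{theorem}

The implication (c)$\Rightarrow$(d) has predecessors for kernels with a pointwise lower bound in two opposite directions. Rutsky \cite{R} proved it under convexity and concavity assumptions, and Nieraeth \cite[Theorem A]{N} for order continuous $X$. For general $X$, Rutsky obtained (d) from the boundedness of all the Riesz transforms; see \cite[Theorem 1.2]{N}.

The difficulty in Theorem \ref{main}(i) is that $\|\one_Q\|_X\|\one_Q\|_{X'}/|Q|$ is not controlled, so testing the commutator once on a cube $Q$ gives no information. We instead compose pieces of the commutator along a closed cycle of subsets of $Q$ and go around the cycle many times. The space $X$ then disappears in the limit. The sets must lie alternately in a lower and an upper level set of $b$, and each step must follow a direction in which $\Omega$ does not vanish. Since $\Omega(\theta)\Omega(-\theta)$ may vanish identically, cycles of length two need not exist. We find longer ones by a topological argument.

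Section \ref{s2} contains the definitions and the sufficiency of $\BMO$ and $\CMO$. Their necessity is proved in Section \ref{s3}. In Section \ref{s4} we show that the boundedness of $\cm$ is necessary and complete the proof of Theorem \ref{main}. Theorem \ref{sharp} is proved in Section \ref{s5}, and Section \ref{s6} gives applications.

We end with some conventions. Cubes have sides parallel to the axes, $\langle f\rangle_E:=|E|^{-1}\int_Ef$, and $\cm f:=\sup_Q\langle|f|\rangle_Q\one_Q$. The space $L_c^\infty$ consists of the bounded functions with compact support, and $C_0$ of the continuous functions vanishing at infinity. We write $A\ls B$ if $A\le CB$ with $C$ independent of the quantities being varied.

\section{Sufficiency of BMO and CMO on ball Banach function spaces}\label{s2}

\subsection{Ball Banach function spaces and commutators}

The following notion is due to Sawano et al.\ \cite{SHYY}.

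\begin{definition}\label{d-X}
A Banach space $X$ of measurable functions on $\rn$, with $\|f\|_X:=\infty$ for $f\notin X$, is a \emph{ball Banach function space} if
\begin{itemize}
\item[(i)] $|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$;
\item[(ii)] $0\le f_k\uparrow f$ implies $\|f_k\|_X\uparrow\|f\|_X$;
\item[(iii)] for every ball $B$, we have $\one_B\in X$ and $\int_B|f|\le C_B\|f\|_X$.
\end{itemize}
Its \emph{associate space} $X'$ has the norm $\|g\|_{X'}:=\sup_{\|f\|_X\le1}\int|fg|$.
\end{definition}

The space $X'$ is again a ball Banach function space, and $X''=X$ isometrically; see \cite[Section 2.1]{TYYZ}.

\begin{definition}\label{d-rep}
A linear operator $\cc:X\to X$ \emph{represents} $[b,T_\Omega]$ if, whenever $f,bf\in L_c^\infty$,
$$\cc f(x)=\int_\rn[b(x)-b(y)]K(x-y)f(y)\,dy\quad\text{for a.e. }x\notin\supp f.$$
We call $[b,T_\Omega]$ \emph{bounded} (\emph{compact}) on $X$ if it is represented by a bounded (compact) operator. The boundedness of $T_\Omega$ is defined in the same way, with the kernel $K(x-y)$.
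\end{definition}

Our necessity results apply to every representing operator, while our sufficiency results concern the usual one. So the theorems do not depend on this convention.

For a linear operator $L$ defined on $L_c^\infty$ and for $a\ge1$, let
$$\|L\|_{[a]}:=\sup\{\|L\|_{L^2(w)\to L^2(w)}:\ [w]_{A_2}\le a\}.$$
Let $\mathscr L$ be the class of those $L$ for which all these quantities are finite. The extensions of $L\in\mathscr L$ to the spaces $L^2(w)$, $w\in A_2$, are consistent, because the truncations of $f\in L^2(w_1)\cap L^2(w_2)$ converge to $f$ in both spaces. The next lemma collects known facts.

\begin{lemma}\label{l-known}
\begin{itemize}
\item[\rm(i)] If $\Psi\in L^\infty(\sn)$ has mean zero, then $\|T_\Psi\|_{[a]}\le C_a\|\Psi\|_\infty$.
\item[\rm(ii)] For every $a$ there are $a'$ and $C_a$ such that $\|[b,L]\|_{[a]}\le C_a\|b\|_{\BMO}\|L\|_{[a']}$ for all $L\in\mathscr L$.
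\item[\rm(iii)] Let $\cm$ be bounded on $X$ and $X'$, and put $a:=4\|\cm\|_{X\to X}\|\cm\|_{X'\to X'}$. Then every $L\in\mathscr L$ acts linearly on $X$, and $\|L\|_{X\to X}\le4\|L\|_{[a]}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), see \cite[Theorem 1.4]{HRT}. Part (ii) is the Cauchy integral argument of \cite{CRW}; see \cite{CPP}.

Part (iii) is Rubio de Francia's argument. For nonzero $f\in X$ and $g\in X'$, put $u:=\sum_{k\ge0}(2\|\cm\|_{X\to X})^{-k}\cm^k|f|$, and define $v$ likewise from $g$. Then $w:=v/u$ satisfies $[w]_{A_2}\le[u]_{A_1}[v]_{A_1}\le a$. Both $\|f\|_{L^2(w)}^2$ and $\|g\|_{L^2(1/w)}^2$ are at most $\int uv\le4\|f\|_X\|g\|_{X'}$. Hence $Lf$ is defined and $\int|gLf|\le4\|L\|_{[a]}\|f\|_X\|g\|_{X'}$. Linearity follows by applying the construction to $|f_1|+|f_2|$.
\end{proof}

\subsection{Boundedness and compactness of commutators}

\begin{theorem}\label{t-suff}
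Assume \eqref{C}, and let $\cm$ be bounded on $X$ and $X'$. Then $T_\Omega$ is bounded on $X$ and $\|[b,T_\Omega]\|_{X\to X}\ls\|b\|_{\BMO}$. If $b\in\CMO$, then $[b,T_\Omega]$ is compact on $X$.
\end{theorem}

We first approximate $\Omega$. The combination of Fourier decay with interpolation between weights goes back to \cite{DR}.

\begin{lemma}\label{l-approx}
If \eqref{C} holds, then $T_\Omega\in\mathscr L$, and there are continuous kernels $\Omega_j$ of mean zero such that $\|T_\Omega-T_{\Omega_j}\|_{[a]}\to0$ for every $a$.
\end{lemma}

\begin{proof}
For $j\ge0$, let $P_j\Psi(\theta)$ be the average of $\Psi$ over the cap with center $\theta$ and geodesic radius $2^{-j}$. The operators $P_j$ are symmetric, preserve means, and are contractions on $L^1$ and $L^\infty$. They commute, since they act by scalars on spherical harmonics. By \eqref{C}, $\|P_j\Omega\|_\infty\le C_\delta2^{\delta j}$ for every $\delta>0$. The functions $\Omega_j:=P_j^2\Omega$ are continuous and tend to $\Omega$ in $L^1$. Moreover,
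$$D_j:=\Omega_{j+1}-\Omega_j=(P_{j+1}-P_j)(P_{j+1}+P_j)\Omega,\qquad\|D_j\|_\infty\le C_\delta2^{\delta j}.$$

The Fourier multiplier of $T_{D_j}$ at $\xi\in\sn$ is $\int D_j\ell_\xi\,d\sigma$, where
$$\ell_\xi(\theta):=-\log|\xi\cdot\theta|-\tfrac{i\pi}2\operatorname{sgn}(\xi\cdot\theta).$$
Where $|\xi\cdot\theta|>2^{1-j}$, we have $|P_j\ell_\xi-\ell_\xi|\ls2^{-j}/|\xi\cdot\theta|$. On the remaining band, the integral of $|P_j\ell_\xi|+|\ell_\xi|$ is $\ls(j+1)2^{-j}$. Thus $\|P_j\ell_\xi-\ell_\xi\|_1\ls(j+1)2^{-j}$. Moving $P_{j+1}-P_j$ onto $\ell_\xi$ and taking $\delta=1/4$ gives
$$\|T_{D_j}\|_{L^2\to L^2}\ls2^{-j/2}.$$

Fix $a$. By the reverse H\"older inequality, there are $\vartheta\in(0,1)$ and $a'$ such that $[w]_{A_2}\le a$ implies $[w^{1/\vartheta}]_{A_2}\le a'$. Lemma \ref{l-known}(i) and Stein--Weiss interpolation yield
$$\|T_{D_j}\|_{[a]}\le C_{a,\delta}\,2^{-(1-\vartheta)j/2}\,2^{\vartheta\delta j}.$$
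For $\delta=(1-\vartheta)/4$ this is summable, so $T_{\Omega_j}$ converges in every $\|\cdot\|_{[a]}$. The limit is $T_\Omega$, because $\Omega_j\to\Omega$ in $L^1$ implies $T_{\Omega_j}f\to T_\Omega f$ pointwise for $f\in C_c^\infty(\rn)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-suff}]
The norm estimates follow from Lemmas \ref{l-known} and \ref{l-approx}. The kernel representation of Definition \ref{d-rep} passes from $\Omega_j$ to $\Omega$. By the same lemmas, it suffices to prove compactness when $\Omega$ is continuous and $b\in C_c^\infty(B)$, with $B$ a ball centered at the origin.

Put $k(x,y):=[b(x)-b(y)]K(x-y)$. For large $R$, choose a continuous $\eta:\rr^{2n}\to[0,1]$ with compact support off the diagonal, such that $\eta=1$ when $|x-y|\ge1/R$ and $|x|,|y|\le R$. With $h_R(x):=|x|^{-n}\one_{\{|x|>R\}}$, we have
$$|(1-\eta)k|(x,y)\ls|x-y|^{1-n}\one_{\{|x-y|<1/R\}}+h_R(x)\one_B(y)+\one_B(x)h_R(y).$$
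The first term gives an operator dominated by $CR^{-1}\cm$. Since $h_R\ls(\log R)^{-1}\cm^2\one_B$, we have $\|h_R\|_X+\|h_R\|_{X'}\to0$. So the operator with kernel $(1-\eta)k$ tends to zero in norm as $R\to\infty$.

The kernel $\eta k$ is a uniform limit of finite sums of tensor products of bounded functions supported in a fixed ball. It therefore defines a compact operator on $X$. Hence the integral operator with kernel $k$ is compact on $X$. The same estimates hold on each $L^2(w)$, $w\in A_2$, so this operator coincides with $[b,T_\Omega]$ on all of $X$.
\end{proof}

\begin{remark}\label{r-rough}
Let $I_k\subset\mathbb S^1$ be disjoint arcs, and let $a_k>0$ satisfy $\sum a_k\sigma(I_k)<\infty$. Divide $I_k$ into an even number of equal arcs of length at most $e^{-a_k}$. Let $\Omega=\pm a_k$ alternately on these arcs, and $\Omega=0$ off $\bigcup_k I_k$. At most two of the $I_k$ contribute to $\int_\Delta\Omega$, and each contributes at most
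$$2a_k\min\{\sigma(\Delta),e^{-a_k}\}\le2\delta^{-1}\sigma(\Delta)^{1-\delta}.$$
Thus \eqref{C} imposes no integrability beyond $L^1$.
\end{remark}

\section{Necessity of BMO and CMO on ball Banach function spaces}\label{s3}

Condition \eqref{C} is not used in this section or the next.

\begin{theorem}\label{t-nec}
Let $b\in L^1_{\rm loc}(\rn)$, and let $\cc$ be a bounded operator on $X$ representing $[b,T_\Omega]$. Assume either that \eqref{H} holds or that $\cm$ is bounded on $X$. Then $\|b\|_{\BMO}\le C\|\cc\|_{X\to X}$, where in the first case $C$ depends only on $n$ and $\Omega$. If $\cc$ is compact, then $b\in\CMO$.
\end{theorem}

Subsection \ref{s3.1} contains the geometry, in which neither $X$ nor $b$ appears. The theorem is proved in Subsection \ref{s3.2}. In this section cubes are open.

\subsection{Alternating cycles}\label{s3.1}

Let $\Gamma$ be the set of Lebesgue points $z\ne0$ of $K$ with $K(z)\ne0$. It has positive measure, it is invariant under positive dilations, and each of its points is a density point of it. A convex cone other than $\rn$ lies in a closed half-space. Hence
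\begin{equation}\label{span}
\text{under \eqref{H}, every vector of $\rn$, including $0$, is a nonempty finite sum of elements of $\Gamma$.}
\end{equation}
Without \eqref{H}, this remains true with $\Gamma\cup(-\Gamma)$ in place of $\Gamma$.

The proof of the first lemma follows the configuration space scheme described in \cite{M}. The use of the functions $\psi_k$ is an instance of the constraint method of \cite{BFZ}.

\begin{lemma}\label{l-polygon}
Let $v_1,\dots,v_q$ be nonzero vectors with sum zero. Let a cube $Q$ be the union of two relatively closed sets $F_0,F_1$ of positive measure. Then there are $m\ge1$ and points $s_k\in F_0\cap F_1$ and $z_k\in Q$, $k\in\zz_m$, such that each of the vectors $z_k-s_k$ and $s_{k+1}-z_k$ is a positive multiple of some $v_i$.
\end{lemma}

\begin{proof}
Suppose first that $|F_0\cap F_1|>0$. By continuity of translation in $L^1$, for small $\tau>0$ there is an $x$ such that $s_k:=x+\tau(v_1+\dots+v_k)\in F_0\cap F_1$ for $k=1,\dots,q$. Take $z_k:=(s_k+s_{k+1})/2$.

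Now suppose that $|F_0\cap F_1|=0$. The function $\phi:=\dist(\cdot,F_1)-\dist(\cdot,F_0)$ vanishes in $Q$ exactly on $F_0\cap F_1$, and there are $y_0,y_1\in Q$ with $\phi(y_0)>0>\phi(y_1)$. Multiply all $v_i$ by a small positive number so that, with $\rho:=\sum|v_i|$, the closed $\rho$-neighborhood of the segment $[y_0,y_1]$ lies in $Q$, $\phi>0$ on $\overline B(y_0,\rho)$, and $\phi<0$ on $\overline B(y_1,\rho)$.

Fix a prime $p>q$. Consider the convex polytope of nonnegative matrices $t=(t_{ki})_{k\in\zz_p,\,1\le i\le q}$ whose columns all sum to $1$. Let $\Sigma$ be the union of its faces of dimension at most $2p-2$. As a skeleton of a contractible complex, $\Sigma$ is $(2p-3)$-connected. The group $\zz_p$ acts on it by shifting the rows. Each $t\in\Sigma$ has at most $2p-2+q<3p$ nonzero entries. So, if $\psi_k(t)$ denotes the third largest entry of row $k$ (zero if $q=2$), then
\begin{equation}\label{psi}
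\min_k\psi_k(t)=0\quad\text{for every }t\in\Sigma.
\end{equation}

For $t\in\Sigma$ and $\tau\in[0,1]$, there are unique points $s_k=s_k(t,\tau)$, $k\in\zz_p$, with
$$s_{k+1}-s_k=\sum_it_{ki}v_i,\qquad\frac1p\sum_ks_k=(1-\tau)y_0+\tau y_1.$$
The closed path through them with sides $t_{ki}v_i$ has length $\rho$. It thus stays within distance $\rho$ of $(1-\tau)y_0+\tau y_1$. Put $W:=\{a\in\rr^p:\sum a_k=0\}$ and $V:=W\oplus W$, and define
$$G(t,\tau):=\Big(\big(\psi_k(t)-\tfrac1p\textstyle\sum_l\psi_l(t)\big)_k,\ \big(\phi(s_k)\big)_k\Big)\in W\oplus\rr^p=V\oplus\rr.$$
Here the last coordinate is the mean of the $\phi(s_k)$. It is positive for $\tau=0$ and negative for $\tau=1$. The map $G$ is continuous and $\zz_p$-equivariant.

We claim that $G$ has a zero. Suppose not. Extend $G$ to $\tau\in[-1,2]$ by interpolating linearly to the constant $(0,1)$ at $\tau=-1$ and to $(0,-1)$ at $\tau=2$. This creates no zeros. So $G/|G|$ defines an equivariant map from the suspension of $\Sigma$ to the unit sphere $S(V\oplus\rr)$, sending poles to poles.

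Since $p$ is prime, $\zz_p$ acts freely on $S(V)$, a sphere of dimension $2p-3$. By the connectivity of $\Sigma$, there is an equivariant map $g:S(V)\to\Sigma$, built one orbit of cells at a time \cite[Lemma 6.2.2]{M}, and $g$ is null-homotopic. Composing the suspension of $g$ with $G/|G|$ gives an equivariant self-map $h$ of $S(V\oplus\rr)$ which fixes both poles and has degree $0$.

This sphere has even dimension, so the Lefschetz number of $h$ is $1$. On the other hand, take an invariant cell decomposition in which the poles are vertices, and an equivariant cellular approximation of $h$ fixing them. All other cells are permuted freely, so the Hopf trace formula shows that the Lefschetz number is congruent to $2$ modulo $p$. This contradiction proves the claim.

At a zero of $G$, all $s_k$ lie in $F_0\cap F_1$, and all $\psi_k$ vanish by \eqref{psi}. So each row of $t$ has at most two nonzero entries. Discard the zero rows, for which $s_{k+1}=s_k$. For a row with one nonzero entry, take $z_k:=(s_k+s_{k+1})/2$. For a row with two nonzero entries $t_{ki},t_{kj}$, take $z_k:=s_k+t_{ki}v_i$.
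\end{proof}

From now on, the index of a pair such as $A_0,A_1$ is read modulo $2$.

\begin{lemma}\label{l-cycle}
Let $A_0,A_1$ be subsets of a cube $Q$, both of positive measure, with $|Q\setminus(A_0\cup A_1)|=0$.
\begin{itemize}
\item[\rm(i)] For some $i$, there are $x\in A_i$ and $y\in A_{i+1}$ with $y-x\in\Gamma$.
\item[\rm(ii)] If \eqref{H} holds, then there are an even $N$ and points $x_k\in A_k$, $k\in\zz_N$, with $x_{k+1}-x_k\in\Gamma$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume \eqref{H}, and let $B\subset Q$ be an open convex set meeting both $A_0$ and $A_1$ in positive measure. We claim that, for each $i$,
\begin{equation}\label{edge}
y-x\in\Gamma\quad\text{for some }x\in A_i\cap B\text{ and }y\in A_{i+1}\cap B.
\end{equation}
If not, then for each $z\in\Gamma$ we have $\one_{A_i}(x+z)\ge\one_{A_i}(x)$ for a.e.\ $x\in B\cap(B-z)$. As $\Gamma$ is a cone, $z\cdot\nabla\one_{A_i}\ge0$ in the sense of distributions on $B$. By \eqref{span}, $\nabla\one_{A_i}=0$ in $B$, so $A_i$ has full measure in $B$. But then, for any $y\in A_{i+1}\cap B$, the set $(y-\Gamma)\cap B$ has positive measure and so meets $A_i$. This proves \eqref{edge}. The same argument with $\Gamma\cup(-\Gamma)$ and $B=Q$ proves (i) without \eqref{H}.

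For (ii), let $F_i$ be the set of points of $Q$ all of whose neighborhoods meet $A_i$ in positive measure. By \eqref{span}, choose $v_1,\dots,v_q\in\Gamma$ with sum zero, and take $s_k,z_k$ from Lemma \ref{l-polygon}. The vectors $z_k-s_k$ and $s_{k+1}-z_k$ are density points of $\Gamma$. So, for a small $r>0$, all balls below lie in $Q$ and
\begin{equation}\label{half}
|\{z\in B(z_k,r):\ z-x\in\Gamma,\ x'-z\in\Gamma\}|>\tfrac12|B(z_k,r)|
\end{equation}
for all $k$, \emph{all} $x\in B(s_k,r)$ and \emph{all} $x'\in B(s_{k+1},r)$.

Choose $i_k\in\{0,1\}$ such that $A_{i_k}$ fills at least half of $B(z_k,r)$. In $B(s_k,r)$ choose $x_k^-\in A_{i_{k-1}+1}$ and $x_k^+\in A_{i_k+1}$ as follows. If $i_{k-1}=i_k$, take $x_k^-=x_k^+$ and count this point once. Otherwise, use \eqref{edge} to arrange that $x_k^+-x_k^-\in\Gamma$. By \eqref{half}, there is $y_k\in A_{i_k}$ with $y_k-x_k^+\in\Gamma$ and $x_{k+1}^--y_k\in\Gamma$. The cyclic sequence $\dots,x_k^-,x_k^+,y_k,x_{k+1}^-,\dots$ alternates between $A_0$ and $A_1$, as required.
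\end{proof}

We now make this quantitative. As in \cite{H}, Lebesgue points replace pointwise lower bounds for $K$. For bounded sets $E,F$ of positive measure at positive distance, put
$$T_{E,F}f:=\one_E\,K*(f\one_F).$$
Call $f\in L^\infty(F)$ \emph{flat} on $F$ if $\|f\|_{L^\infty(F)}\le3|\langle f\rangle_F|$. Write $F\to_cE$ if, for every $f$ flat on $F$, the function $T_{E,F}f$ is flat on $E$ and
$$|\langle T_{E,F}f\rangle_E|\ge c|\langle f\rangle_F|.$$
This relation is invariant under translations and dilations.

\begin{lemma}\label{l-unif}
There is $c\in(0,1/8)$, depending only on $n$ and $\Omega$, with the following property. Let $A_0,A_1$ be disjoint subsets of a cube $Q$ with $|A_0|,|A_1|\ge|Q|/16$ and $|Q\setminus(A_0\cup A_1)|\le c|Q|$. Then:
\begin{itemize}
\item[\rm(i)] for some $i$, there are $F\subset A_i$ and $E\subset A_{i+1}$ with $|E|\ge c|Q|$ and $F\to_cE$;
\item[\rm(ii)] if \eqref{H} holds, there are an even $N$ and sets $E_k\subset A_k$, $k\in\zz_N$, with $E_k\to_cE_{k+1}$ for all $k$.
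\end{itemize}
\end{lemma}

\begin{proof}
Both assertions persist when $c$ decreases, and we may take $Q=(0,1)^n$. Suppose that, for each large $j$, (ii) fails with $c=1/j$ for some sets $A_0^j,A_1^j$. Along a subsequence, $\one_{A_i^j}$ converges weak-$*$ in $L^\infty(Q)$ to some $\rho_i\ge0$. We have $\rho_0+\rho_1=1$ and $\int\rho_i\ge1/16$.

Apply Lemma \ref{l-cycle}(ii) to the sets of Lebesgue points of $\rho_i$ at which $\rho_i>0$. This gives a cycle $(x_k)_{k\in\zz_N}$. Put
$$\eta:=\tfrac12\min_k\rho_k(x_k)>0,\qquad\kappa_k:=K(x_{k+1}-x_k)\ne0.$$
Fix $r$ so small that, for all $k$, we have $B_k:=B(x_k,r)\subset Q$, $|x_{k+1}-x_k|>2r$,
$$\int_{B_k}\rho_k>\eta|B_k|,\qquad\text{and}\qquad\int_{B(x_{k+1}-x_k,2r)}|K-\kappa_k|\le\tfrac16\eta|\kappa_k||B_k|.$$
For large $j$ in the subsequence, $E_k:=A_k^j\cap B_k$ satisfies $|E_k|\ge\eta|B_k|$. Let $f$ be flat on $E_k$, and put $\zeta:=\kappa_k|E_k|\langle f\rangle_{E_k}$. On $E_{k+1}$ we have
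$$|T_{E_{k+1},E_k}f-\zeta|\le\tfrac16|\kappa_k||E_k|\,\|f\|_{L^\infty(E_k)}\le\tfrac12|\zeta|.$$
Hence $E_k\to_{c'}E_{k+1}$ with $c':=\frac12\eta|B_0|\min_k|\kappa_k|$. Since $c'$ does not depend on $j$, this is a contradiction once $1/j<c'$.

The proof of (i) is the same, with the two points given by Lemma \ref{l-cycle}(i).
\end{proof}

\subsection{Proof of Theorem \ref{t-nec}}\label{s3.2}

Following \cite{LOR,GWY,TYYZ}, we use the local mean oscillation
$$\omega(\beta;Q):=\inf_{a\in\rr}\,[(\beta-a)\one_Q]^*(|Q|/4)$$
of a real function $\beta$, where $^*$ denotes the nonincreasing rearrangement.

\begin{lemma}\label{l-osc}
Let $\beta\in L^1_{\rm loc}(\rn)$ be real.
\begin{itemize}
\item[\rm(i)] $\|\beta\|_{\BMO}\le C_n\sup_Q\omega(\beta;Q)$.
\item[\rm(ii)] If $\beta\in\BMO\setminus\CMO$ and $\gamma>0$, then there are cubes $Q_k$ and pairwise disjoint sets $Z_k\subset Q_k$, $k\ge1$, with $\inf_k\omega(\beta;Q_k)>0$ and $|Q_k\setminus Z_k|\le\gamma|Q_k|$.
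\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the John--Str\"omberg theorem \cite{S}. By \cite[Theorem 3.3]{GWY}, a function $\beta\in\BMO$ lies in $\CMO$ if and only if $\omega(\beta;Q)\to0$ uniformly in each of the three limits $|Q|\to0$, $|Q|\to\infty$ and $\dist(0,Q)\to\infty$. So, in (ii), there are cubes with $\inf_k\omega(\beta;Q_k)>0$ such that $|Q_k|\to0$, or $|Q_k|\to\infty$, or the $Q_k$ are pairwise disjoint. Pass to a sufficiently sparse subsequence, and let $Z_k$ be $Q_k\setminus\bigcup_{l>k}Q_l$, $Q_k\setminus\bigcup_{l<k}Q_l$, or $Q_k$, respectively.
\end{proof}

For a bounded operator $\cc$ on $X$ and a measurable set $Z$, define
\begin{equation}\label{Theta}
\Theta(Z):=\sup\{\|\cc u\|_X:\ |u|\le\one_Z|\cc f|,\ \|f\|_X\le1\}.
\end{equation}

\begin{proposition}\label{p-lower}
There is $\gamma>0$, depending only on $n$ and $\Omega$, with the following property. Let $\cc$ be a bounded operator on an arbitrary ball Banach function space $X$ representing $[b,T_\Omega]$, and let $\beta:=\operatorname{Re}b$. Let $Q$ be a cube, and let $Z\subset Q$ satisfy $|Q\setminus Z|\le\gamma|Q|$. Then:
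\begin{itemize}
\item[\rm(i)] there is a function $h$ with $|h|\le\one_Z$ and $\langle|\cc h|\rangle_Q\ge\gamma\,\omega(\beta;Q)$;
\item[\rm(ii)] if \eqref{H} holds, then $\Theta(Z)\ge[\gamma\,\omega(\beta;Q)]^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $c$ from Lemma \ref{l-unif}, and put $J:=\lceil2/c\rceil$ and $\gamma:=c^2/(2J)\le c/4$. We may assume that $\mu:=\omega(\beta;Q)/2>0$.

On at least a quarter of $Q$, the function $\beta$ differs from a median by more than $\mu$. So, for some $\alpha_0$, each of the sets $Q\cap\{\beta\le\alpha_0\}$ and $Q\cap\{\beta\ge\alpha_0+\mu\}$ has measure at least $|Q|/8$. Divide $(\alpha_0,\alpha_0+\mu)$ into $J$ intervals of length $\lambda:=\mu/J$. One of them, say $(\alpha,\alpha+\lambda)$, has a preimage in $Q$ of measure at most $c|Q|/2$. Choose $Z'\subset Z$ on which $b$ is bounded and such that $|Q\setminus Z'|\le c|Q|/2$. Then Lemma \ref{l-unif} applies to
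$$A_0:=Z'\cap\{\beta\le\alpha\},\qquad A_1:=Z'\cap\{\beta\ge\alpha+\lambda\}.$$
Note that $c^2\lambda=\gamma\,\omega(\beta;Q)$.

We recover pieces of $T_\Omega$ from $\cc$ by Heinz's integral formula for the Sylvester equation. Let $F\subset A_0$ and $E\subset A_1$ be at positive distance. Put
$$m_t:=e^{-t(b-\alpha-\lambda)}\one_E,\qquad h_t:=e^{t(b-\alpha)}\one_F.$$
For $x\in E$ and $y\in F$, we have $\int_0^\infty m_t(x)h_t(y)e^{-\lambda t}\,dt=1/[b(x)-b(y)]$. Hence, for $f\in L^\infty(F)$,
\begin{equation}\label{Heinz}
T_{E,F}f=\int_0^\infty m_t\,\cc(h_tf)\,e^{-\lambda t}\,dt,\qquad|m_t|\le\one_E,\quad|h_t|\le\one_F.
\end{equation}
The integral converges in $X$, since $m_t$ and $h_t$ are continuous in $t$ with values in $L^\infty$. The identity follows from Definition \ref{d-rep} and Fubini's theorem. If instead $F\subset A_1$ and $E\subset A_0$, then \eqref{Heinz} holds with $m_t:=-e^{t(b-\alpha)}\one_E$ and $h_t:=e^{-t(b-\alpha-\lambda)}\one_F$.

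For (i), take $F$ and $E$ from Lemma \ref{l-unif}(i). Then
$$c\le|\langle T_{E,F}\one_F\rangle_E|\le\int_0^\infty\langle|\cc h_t|\rangle_E\,e^{-\lambda t}\,dt.$$
So $\langle|\cc h_t|\rangle_E\ge c\lambda$ for some $t$. Since $|E|\ge c|Q|$, this gives $\langle|\cc h_t|\rangle_Q\ge c^2\lambda$.

For (ii), take the sets $E_k$ from Lemma \ref{l-unif}(ii) and extend them periodically to all $k\ge0$. Put $f_0:=\one_{E_0}$ and $f_{k+1}:=T_{E_{k+1},E_k}f_k$. By induction, $f_k$ is flat on $E_k$ and $|\langle f_k\rangle_{E_k}|\ge c^k$. Applying \eqref{Heinz} twice and using $E_{k+1}\subset Z$, we get
$$\|f_{k+2}\|_X\le\lambda^{-2}\Theta(Z)\|f_k\|_X.$$
Therefore, for every $l\ge1$,
$$c^{Nl}|E_0|\le\int_Q|f_{Nl}|\le\|\one_Q\|_{X'}\|\one_Q\|_X\,[\lambda^{-2}\Theta(Z)]^{Nl/2}.$$
Taking roots and letting $l\to\infty$ gives $\Theta(Z)\ge(c\lambda)^2\ge[\gamma\,\omega(\beta;Q)]^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-nec}]
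Since $-i\cc$ represents $[-ib,T_\Omega]$, it suffices to treat $\beta=\operatorname{Re}b$.

If \eqref{H} holds, put $\mathcal Nf:=|f|$. Otherwise $\cm$ is bounded on $X$, and we put $\mathcal N:=\cm$. Define $\Theta_{\mathcal N}(Z)$ as in \eqref{Theta}, with $\mathcal N(\cc f)$ in place of $|\cc f|$. For $Q$ and $Z$ as in Proposition \ref{p-lower}, we claim that
\begin{equation}\label{key}
[\gamma\,\omega(\beta;Q)]^2\le\|\mathcal N\|_{X\to X}\,\Theta_{\mathcal N}(Z).
\end{equation}
In the first case this is part (ii) of that proposition. In the second, take $h$ from part (i), and put $a:=\gamma\,\omega(\beta;Q)$ and $f:=h/\|\one_Q\|_X$. Then $\cm(\cc f)\ge a\one_Q/\|\one_Q\|_X$. It follows that $|af|\le\one_Z\cm(\cc f)$ and $\|\cm\|_{X\to X}\|\cc f\|_X\ge a$. Taking $u=af$ gives \eqref{key}.

Since $\Theta_{\mathcal N}(Q)\le\|\mathcal N\|_{X\to X}\|\cc\|_{X\to X}^2$, the $\BMO$ estimate follows from \eqref{key} and Lemma \ref{l-osc}(i).

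Now let $\cc$ be compact, and suppose that $\beta\notin\CMO$. By Lemma \ref{l-osc}(ii) and \eqref{key}, there are disjoint sets $Z_k$, a number $\varepsilon>0$, and functions $f_k,u_k$ with
$$\|f_k\|_X\le1,\qquad|u_k|\le\one_{Z_k}\mathcal N(\cc f_k),\qquad\|\cc u_k\|_X\ge\varepsilon.$$
Passing to a subsequence, we may assume that $\cc f_k\to g$ and $\cc u_k\to g'\ne0$ in $X$. As the $Z_k$ are disjoint and $\mathcal N$ is sublinear,
$$\Big\|\frac1l\sum_{k=1}^lu_k\Big\|_X\le\frac1l\|\mathcal Ng\|_X+\frac1l\sum_{k=1}^l\|\mathcal N(\cc f_k-g)\|_X\longrightarrow0.$$
But the images of these averages under $\cc$ tend to $g'\ne0$, a contradiction.
\end{proof}

\section{Necessity of the boundedness of the maximal operator}\label{s4}

\begin{theorem}\label{t-conv}
Assume \eqref{H}. Suppose that $T_\Omega$ is bounded on $X$, or that $[b,T_\Omega]$ is bounded on $X$ for every $b\in C_0$. Then $\cm$ is bounded on $X$ and $X'$.
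\end{theorem}

Write $\|(f_j)\|_{X(\ell^2)}:=\|(\sum_j|f_j|^2)^{1/2}\|_X$. As in \cite{R,N}, we use the Grothendieck--Krivine theorem \cite[Theorem 1.f.14]{LT}: for every bounded linear operator $L$ on $X$,
\begin{equation}\label{GK}
\|(Lf_j)\|_{X(\ell^2)}\le C\|L\|_{X\to X}\|(f_j)\|_{X(\ell^2)},
\end{equation}
with an absolute constant $C$. For order continuous $X$, the next lemma is part of \cite[Theorem A]{N}. We give a direct proof for all $X$.

\begin{lemma}\label{l-square}
Suppose that, for all finite families of cubes $Q_j$ and functions $f_j\in L_c^\infty$,
\begin{equation}\label{square}
\|(\langle|f_j|\rangle_{Q_j}\one_{Q_j})\|_{X(\ell^2)}\le C_1\|(f_j)\|_{X(\ell^2)}.
\end{equation}
Then $\cm$ is bounded on $X$ and $X'$.
\end{lemma}

\begin{proof}
By Definition \ref{d-X}(ii), \eqref{square} extends to countable families of measurable functions. By duality it also holds on $X'$. So it suffices to bound $\cm$ on $X'$. By the use of finitely many shifted dyadic grids and monotone convergence, it suffices to bound the dyadic maximal function $\cm_{Q_0}g$ of a cube $Q_0$, uniformly in $Q_0$, for bounded $g\ge0$ supported in $Q_0$.

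Let $\mathcal S$ be the stopping family which starts from $Q_0$ and in which the children of $Q$ are the maximal dyadic $P\subset Q$ with $\langle g\rangle_P>2\langle g\rangle_Q$. Let $E_Q$ be $Q$ minus its children. The sets $E_Q$ partition $Q_0$, we have $|E_Q|\ge|Q|/2$, and $\cm_{Q_0}g\le2\sum_{Q\in\mathcal S}\langle g\rangle_Q\one_{E_Q}$.

For a nonnegative sequence $a=(a_Q)_{Q\in\mathcal S}$, put $\|a\|:=\|\sum_Qa_Q\one_{E_Q}\|_X$. Let $(Sa)_Q$ be the value of $a$ at the parent of $Q$ in $\mathcal S$, with $(Sa)_{Q_0}:=0$. Put $Ua:=(\sum_{j\ge0}(S^ja)^2)^{1/2}$. Then \eqref{square}, applied to the functions $a_Q\one_{E_Q}$, gives
$$\|Ua\|=\|(a_Q\one_Q)\|_{X(\ell^2)}\le2C_1\|a\|.$$
Since $(U^4a)^2=\sum_j\binom{j+3}3(S^ja)^2$, we obtain $\|S^ja\|\ls(j+1)^{-3/2}\|a\|$. Hence
$$\Big\|\sum_Qa_Q\one_Q\Big\|_X\le\sum_{j\ge0}\|S^ja\|\ls\|a\|.$$

Now let $0\le f\in X$ and $a_Q:=\langle f\one_{E_Q}\rangle_Q$. By \eqref{square}, $\|a\|\le C_1\|f\|_X$. Therefore
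$$\int f\,\cm_{Q_0}g\le2\int g\sum_Qa_Q\one_Q\ls\|g\|_{X'}\|f\|_X.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-conv}]
\emph{Step 1.} For $f,g\in L_c^\infty$ with disjoint supports, put
$$\Lambda(f,g):=\iint K(x-y)f(y)g(x)\,dy\,dx.$$
We show that, for finite families of such pairs,
\begin{equation}\label{form}
\sum_j|\Lambda(f_j,g_j)|\ls\|(f_j)\|_{X(\ell^2)}\|(g_j)\|_{X'(\ell^2)}.
\end{equation}
If $T_\Omega$ is bounded, this follows from \eqref{GK}. In the other case, each family for which both norms on the right are at most $1$ defines a continuous seminorm
$$b\mapsto\sum_j|\Lambda(f_j,bg_j)-\Lambda(bf_j,g_j)|$$
on $C_0$. By \eqref{GK}, these seminorms are bounded at each $b$. By the uniform boundedness principle, they are all at most $C\|b\|_\infty$. Take $b$ of norm one and equal to $e^{i\xi\cdot x}$ on all the supports, and replace $g_j$ by $e^{-i\xi\cdot x}g_j$. As $|\xi|\to\infty$, the second terms tend to zero by the Riemann--Lebesgue lemma. This proves \eqref{form}.

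\emph{Step 2.} Write $k_t:=t^{-n}k(\cdot/t)$. Let $\mathcal A$ be the set of compactly supported $k\in L^1(\rn)$ such that
$$\|(k_{t_j}*f_j)\|_{X(\ell^2)}\le C_k\|(f_j)\|_{X(\ell^2)}$$
for all finite families $t_j>0$, $f_j\in L_c^\infty$. It is a vector space closed under dilations and convolutions. It is also closed under multiplication by $\chi\in C_c^\infty(\rn)$. Indeed, for some $a\in L^1(\rn)$,
\begin{equation}\label{modul}
\chi\Big(\frac{x-y}t\Big)=\int a(\xi)\,e^{i\xi\cdot x/t}\,e^{-i\xi\cdot y/t}\,d\xi,
\end{equation}
and unimodular factors do not change norms in $X(\ell^2)$.

Next, $\chi K\in\mathcal A$ whenever $\chi\in C_c^\infty(\rn)$ is supported in an annulus $\{\varepsilon\le|x|\le1/\varepsilon\}$. To see this, note that $(\chi K)_t=\chi(\cdot/t)K$. For each $j$, tile $\rn$ by cubes of diameter $\varepsilon t_j/3$. Given $g_j\in L_c^\infty$, split $\int g_j\,(\chi K)_{t_j}*f_j$ according to the pairs $(f_j\one_P,g_j\one_{P'})$. In each pair that contributes, $P$ and $P'$ are at positive distance, and each cube occurs in boundedly many such pairs. So \eqref{modul}, \eqref{form} and duality show that $\chi K\in\mathcal A$.

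\emph{Step 3.} Let $O$ be the set of points at which some $k\in\mathcal A\cap C_c^\infty(\rn)$ does not vanish. It is open and invariant under positive dilations. If $z\in O$, then $\mathcal A$ contains every smooth function supported near $z$. Convolving nonnegative bump functions gives $O+O\subset O$, so $O$ is convex.

Let $v_1,\dots,v_n\in\Gamma$ be linearly independent. Let $\chi_i$ be smooth, equal to $1$ near $v_i$, and supported in a small ball about $v_i$. Then
$$\widehat{\chi_iK}(\xi)=\int_\sn\Omega(\theta)\int_0^\infty\chi_i(r\theta)e^{-ir\theta\cdot\xi}\,\frac{dr}r\,d\sigma(\theta).$$
If the balls are small enough, then for each $\xi$ there is an $i$ such that $|\theta\cdot\xi|\gtrsim|\xi|$ for all directions $\theta$ of points of $\supp\chi_i$. Integration by parts in $r$ shows that $\prod_i\widehat{\chi_iK}$ decays rapidly. This product of nonzero entire functions is not identically zero. Thus $(\chi_1K)*\dots*(\chi_nK)$ is a nonzero element of $\mathcal A\cap C_c^\infty(\rn)$, supported as near to $v_1+\dots+v_n$ as we wish. Hence $v_1+\dots+v_n\in\overline O$.

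Every $v_1\in\Gamma$ can be completed to a basis by arbitrarily short vectors of $\Gamma$, so $\Gamma\subset\overline O$. By \eqref{span}, $\overline O=\rn$. Since $O$ is open and convex, $O=\rn$, and in particular $0\in O$. After a dilation and multiplication by a constant, we find $k\in\mathcal A$ with $k\ge\one_{[-1,1]^n}$. This gives \eqref{square}, and Lemma \ref{l-square} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is contained in Theorem \ref{t-nec}. Part (ii) follows from Theorems \ref{t-suff} and \ref{t-nec}. In (iii), (d) implies (a) by (ii), and (d) implies (c) by Theorem \ref{t-suff}. Clearly (a) implies (b). Since $C_0\subset\CMO$, each of (b) and (c) implies (d) by Theorem \ref{t-conv}.
\end{proof}

\section{Optimality of the assumptions on the kernel}\label{s5}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(i)}]
Fix $b\in C_c^\infty(B(0,1/2))$ with $b=1$ on $B(0,1/4)$. The weight $|x|^{n(p-2)}$ belongs to $A_p$. Suppose that $[b,T_\Omega]$ is bounded on $L^p(|x|^{n(p-2)})$ for every $p>n+1$. We prove \eqref{C}.

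It suffices to consider a cap $\Delta$ of radius $\tau\le1/4$. For $j\ge0$, let $\phi_j$ be the indicator of $B(0,2^{-j}\tau)$ divided by its measure. For $|x|\ge1/2$ we have $[b,T_\Omega]\phi_j=-K*\phi_j$, and so
$$\|K*\phi_j\|_{L^p(\{|x|\ge1/2\})}\ls\|\phi_j\|_{L^p(|x|^{n(p-2)})}\ls(2^{-j}\tau)^{-n/p}.$$
The set $D:=\{r\theta:1<r<2,\ \theta\in\Delta\}$ has measure $\ls\tau^{n-1}$ and perimeter $\ls\tau^{n-2}$. Therefore
$$\|(\phi_{j+1}-\phi_j)*\one_D\|_{p'}\ls(2^{-j}\tau^{n-1})^{1/p'}.$$
By dominated convergence, $\int_DK=\lim_j\int K\,(\phi_j*\phi_j*\one_D)$. Telescoping gives
$$\log2\int_\Delta\Omega\,d\sigma=\int(K*\phi_0)(\phi_0*\one_D)+\sum_{j\ge0}\int[K*(\phi_{j+1}+\phi_j)]\,[(\phi_{j+1}-\phi_j)*\one_D].$$
All integrands on the right are supported in $\{|x|\ge3/4\}$. By H\"older's inequality and $p>n+1$,
$$\Big|\int_\Delta\Omega\,d\sigma\Big|\ls\sum_{j\ge0}(2^{-j}\tau)^{-n/p}(2^{-j}\tau^{n-1})^{1/p'}\ls\tau^{n-1-(2n-1)/p}.$$
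Since $p$ can be arbitrarily large, \eqref{C} follows.
\end{proof}

For the remaining two parts, choose orthonormal coordinates such that $K(z)=0$ for $z_1<0$, and put $H_\pm:=\{x:\pm x_1>0\}$.

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(ii)}]
First let $b(x):=x_1$, which is not in $\BMO$. The commutator is convolution with $z_1K(z)$. Polar coordinates give $\int|z_1e^{-z_1}K(z)|\,dz=\|\Omega\|_1$. By Young's inequality, the commutator is bounded on $L^2(e^{-2x_1}dx)$.

Next let $b:=\one_{H_+}$, which is not in $\CMO$, and let
$$\|f\|_X:=\|e^{|x|}f\|_{L^\infty(H_-)}+\|e^{-|x|}f\|_{L^1(H_+)}.$$
The commutator has the kernel $\one_{H_+}(x)K(x-y)\one_{H_-}(y)$, and
$$\int_{H_+}\int_{H_-}|K(x-y)|e^{-|x|-|y|}\,dy\,dx\le\int|K(z)|e^{-|z|/2}\int_{\{0<x_1<|z|\}}e^{-|x|/2}\,dx\,dz.$$
This is finite, because the inner integral is $\ls|z|$. An integrable kernel is an $L^1$-limit of finite sums of tensor products, so it defines a compact operator from $L^\infty$ to $L^1$. Hence the commutator is compact on $X$.
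\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(iii)}]
Let $Y$ be the Lorentz space $L^{2,4}(\rn)$ with its usual Banach norm, and let
$$\|f\|_X:=\|f\|_Y+\|f\|_{L^2(H_-)}.$$
Then $L^2\subset X\subset Y$ continuously. Put $\varphi(x):=|x|^{-n/2}(\log|x|)^{-1/2}\one_{\{|x|>e\}}$. Then $\varphi\one_{H_+}\in X$, and $\cm(\varphi\one_{H_+})\gtrsim\varphi$ for large $|x|$. Since $\varphi\notin L^2(H_-)$, the operator $\cm$ is not bounded on $X$.

Let $b\in\BMO$ (respectively, $\CMO$). By Theorem \ref{t-suff}, $\cc=[b,T_\Omega]$ is bounded (respectively, compact) on both $Y$ and $L^2$. The functions $f$ with $f,bf\in L_c^\infty$ and $\supp f\subset H_+$ are dense in $\one_{H_+}Y$, and for them $\cc f=0$ on $H_-$. So $\one_{H_-}\cc f=\one_{H_-}\cc(\one_{H_-}f)$ for all $f\in Y$. It follows that $\cc$ is bounded (respectively, compact) on $X$.

Conversely, let a bounded operator $\cc$ on $X$ represent $[b,T_\Omega]$. It is bounded from $L^2$ to $Y$. With $\beta$, $Q$, $Z$ and $h$ as in Proposition \ref{p-lower}(i),
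$$\gamma\,\omega(\beta;Q)\le\langle|\cc h|\rangle_Q\ls\|\cc(|Q|^{-1/2}h)\|_Y.$$
The functions $|Q|^{-1/2}h$ are bounded in $L^2$, so $\beta\in\BMO$. Along a sequence of disjoint sets $Z_k$ they tend weakly to zero in $L^2$. If $\cc$ is compact, the right-hand side then tends to zero, and Lemma \ref{l-osc}(ii) gives $\beta\in\CMO$. The same applies to $\operatorname{Im}b$. Thus (U) holds on $X$.
\end{proof}

\section{Applications}\label{s6}

\subsection{Weighted Lebesgue spaces}

Let $1<p<\infty$, and let $w$ be any weight such that $w$ and $w^{1-p'}$ are locally integrable. Then $L^p(w)$ is a ball Banach function space. Under \eqref{H}, the boundedness of $[b,T_\Omega]$ on $L^p(w)$ implies $b\in\BMO$, with a constant independent of $p$ and $w$, and its compactness implies $b\in\CMO$. If \eqref{C} also holds, then Muckenhoupt's theorem shows that (U) holds on $L^p(w)$ if and only if $w\in A_p$.

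\subsection{Variable Lebesgue spaces and other concave spaces}

Let $X$ be $s$-concave for some $s\in(1,\infty)$. By \cite{L}, the boundedness of $\cm$ on $X$ implies its boundedness on $X'$. So, under \eqref{H} and \eqref{C}, statement (U) holds on $X$ if and only if $\cm$ is bounded on $X$. This applies to $L^{p(\cdot)}(\rn)$ for every bounded measurable exponent $p(\cdot)\ge1$. Theorem \ref{main}(i) applies to all these spaces, with no regularity of the exponent.

\subsection{Morrey, mixed-norm, Orlicz and Orlicz-slice spaces}

When all the exponents (or types) lie in $(1,\infty)$, the operator $\cm$ is bounded on these spaces and on their associate spaces; see \cite[Section 4]{TYYZ}. By Theorem \ref{main}(ii), (U) holds on them for every nonzero kernel satisfying \eqref{C}. No continuity of $\Omega$ and no sign condition on an open set are needed.

\end{document}
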